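# EXPANDING ORBITS, GRAPH CODES, AND ABELIAN EXTENSIONS OF EXPANDERS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alon, Lubotzky and Wigderson proved that the groups $\mathbf F_2^{\,q+1}\rtimes SL(2,\mathbf F_q)$ are expanders with respect to generators which include randomly chosen vectors. We show that one explicit vector suffices: the indicator function of a half–interval of $\mathbf F_q$. We then prove that for every expanding group $G$ and a fixed prime $p$, a boundedly generated semisimple $\mathbf F_p[G]$–module is an expander with respect to boundedly many orbits, and that these orbits can be found by linear algebra. For group algebras, Meshulam and Wigderson obtained such orbits by a random choice, assuming a bound on the number of irreducible representations. No such bound is needed here.

## §0. Introduction and summary

Let a finite group $G$ act linearly on a finite vector space $V$. This paper is about finding a few orbits of $G$ whose union generates $V$ as an expander. When $G$ itself is an expander, such orbits make $V\rtimes G$ an expander of bounded degree.

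We give two constructions. The first is a closed formula, and it applies to the original example of [ALW]. The second is a system of linear equations, and it applies to all expanding groups.

**0.1. Spectral gaps.** Throughout, lists may contain repetitions, and $\mathbf E$ and $\Pr$ refer to uniform measures. For a list $\Sigma$ in a nontrivial finite group $E$ and a vector $f$ in a unitary representation of $E$, put
$$
\mathcal E_\Sigma(f)=\tfrac12\,\mathbf E_{\sigma\in\Sigma}\|\sigma f-f\|^2 .
$$
Let $\operatorname{gap}(E,\Sigma)\in[0,2]$ be the minimum of $\mathcal E_\Sigma$ over the unit vectors of nontrivial irreducible representations. This is the spectral gap of the normalized Laplacian of the Cayley graph. In any unitary representation,
$$
\mathcal E_\Sigma(f)\ge \operatorname{gap}(E,\Sigma)\,\|f-\bar f\|^2,\tag{0.1}
$$
where $\bar f$ is the projection of $f$ to the invariant vectors. A family of groups is *expanding* if its members have lists of bounded length whose gaps are bounded away from zero.

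Let $V\neq0$ be a finite $G$–module and $v=(v_1,\dots,v_N)$ a list in $V$. The gap of $V$ with respect to the $N$ orbits $Gv_i$ is
$$
\gamma(v)=\min_{\chi\ne1}\ \mathbf E_{g,i}\,\bigl(1-\operatorname{Re}\chi(gv_i)\bigr),
$$
where $\chi$ runs over characters of $V$. If $V$ is a vector space over $\mathbf F_p$, we also put
$$
\delta(v)=\min_{0\ne\xi\in V^*}\ \Pr_{g,i}\,[\,\xi(gv_i)\ne0\,].
$$
Then $\gamma(v)\ge 8\delta(v)/p^2$, and $\gamma(v)=2\delta(v)$ when $p=2$.

**0.1.1. The problem of expanding orbits.** Lubotzky and Weiss [LW] asked whether one family of groups can be a family of expanders for some bounded generating sets and fail to be one for others. Alon, Lubotzky and Wigderson [ALW] showed that this happens. They proved that for fixed $p$ a bounded number of random orbits expand in any irreducible $\mathbf F_p[G]$–module. Their main example is the permutation module of $SL(2,\mathbf F_q)$ on the projective line.

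Meshulam and Wigderson [MW] studied the group algebra $\mathbf F_p[G]$ for $p\nmid|G|$. They proved that boundedly many random orbits expand if, for all $r$, the group has at most $c^r$ irreducible representations of dimension $\le r$. They deduced such a bound from the expansion of $G$ for a class of groups containing the monomial ones. For a general expanding group, the argument of [HRV] gives only $c^{r^2}$.

Two questions arise from these papers (see also the account in [HLW], §11).

(I) *Can the expanding orbits be given explicitly?*

(II) *Does the expansion of $G$ alone imply that $\mathbf F_p[G]$ has boundedly many expanding orbits?*

Other groups, notably the alternating groups [Ka], have since provided explicit answers to the question of Lubotzky and Weiss. We know of no earlier answer to (II), or to (I) for the module on the projective line.

**0.2. The projective line.** Let $q$ be an odd prime, $G=SL(2,\mathbf F_q)$, $\mathbf P=\mathbf P^1(\mathbf F_q)$ and $V=\mathbf F_2^{\mathbf P}$. Put
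$$
T=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad U=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
$$
By Selberg's theorem, there is an absolute constant $\varepsilon_0>0$ such that $\operatorname{gap}(G,(T,U))\ge\varepsilon_0$ for all $q$ ([Lu], §4.4). Denote by $u_h\in V$ the indicator function of $\{0,1,\dots,h-1\}\subset\mathbf P$.

**0.2.1. Theorem.** *Let $h$ be the odd one of the two numbers $(q\pm1)/2$. Then*
$$
\delta(u_h)\ge\frac1{16},\qquad \operatorname{gap}\bigl(V\rtimes G,\ (T,U,u_h)\bigr)\ge\frac{\varepsilon_0}{144}.\tag{0.2}
$$
*Moreover, for every odd $h<q/2$,*
$$
\frac{\varepsilon_0}{72}\cdot\frac h{q+1}\ \le\ \operatorname{gap}\bigl(V\rtimes G,\ (T,U,u_h)\bigr)\ \le\ \frac23\cdot\frac h{q+1}.\tag{0.3}
$$

Thus, as the interval grows, these Cayley graphs on three generators pass from non–expanders to expanders. The estimate for $\delta$ is proved in §1, for any doubly transitive group containing a long cycle.

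**0.3. Arbitrary expanding groups.** Call a list $t_1,\dots,t_D$ in $G$ *admissible* if $D\ge16$, $4\mid D$, and the operator $\mathbf E_i\,t_i$ has norm at most $1/100$ in every nontrivial irreducible unitary representation.

Expanding groups have admissible lists of bounded length. Indeed, let $S$ have length $k$ and gap at least $\varepsilon>0$. Adjoin to $S$ the inverses of its elements and $2k$ copies of the identity. The averaging operator of the new list has spectrum in $[0,1-\varepsilon/2]$ away from the invariant vectors. Since $e^{-5}<1/100$, all products of $\lceil10/\varepsilon\rceil$ of its terms form an admissible list, of length
$$
D_0=(4k)^{\lceil 10/\varepsilon\rceil}.\tag{0.4}
$$
Given $d$, we can repeat this list to get an admissible one with $2d<D\le 2d+D_0$.

**0.3.1. Theorem.** *Let $t_1,\dots,t_D$ be an admissible list in $G$, and let $V\neq0$ be an $\mathbf F_p[G]$–module generated by $d<D/2$ elements. Assume that either*

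(a) *$V$ is semisimple, which is automatic if $p\nmid|G|$; or*

(b) *$G$ is a $p$–group.*

*Then there is a list $v=(v_1,\dots,v_D)$ in $V$ with*
$$
\delta(v)\ge\frac1{5000}.
$$
*For fixed $D$, it can be computed from the matrices of the $t_i$ deterministically, in time polynomial in $\dim V$ and $\log p$.*

Taking $V=\mathbf F_p[G]$ and $d=1$, we get an affirmative answer to (II). The theorem also answers (I), in the algorithmic sense, for all irreducible modules of expanding groups. The proof, given in §2, does not count representations.

For the remaining modules our result is weaker by a logarithmic factor.

**0.3.2. Theorem.** *Keep the hypotheses of 0.3.1, but assume neither* (a) *nor* (b)*. Let $e$ be the least integer with $p^e>D\dim V$. Then $V$ contains a list $v$ of length $4eD$ with $\delta(v)\ge1/250000$.*

**0.4. Extensions and wreath products.** In §3 we pass from orbits to Cayley graphs.

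**0.4.1. Theorem.** *Let $1\to V\to E\to G\to1$ be an extension, not necessarily split. Suppose that $G$ has a list of length $k$ and gap at least $\varepsilon>0$, and that $V$ is a nonzero $\mathbf F_p[G]$–module with $d$ generators satisfying* (a) *or* (b)*. Then $E$ has a list of length at most*
$$
2\,(2d+D_0)\,\lceil 8\log p\rceil
$$
*whose gap is at least $10^{-6}\varepsilon$.*

For fixed $k$ and $\varepsilon$, the order $d\log p$ cannot be improved. It is already needed for $V=\mathbf F_p^{\,d}$ with trivial action, by the logarithmic lower bound for the degree of abelian Cayley expanders [AR].

**0.4.2. Corollary.** *Fix $p$, and let $V_n$ be finite $\mathbf F_p[G_n]$–modules satisfying* (a) *or* (b)*. The family $V_n\rtimes G_n$ is expanding if and only if the family $G_n$ is expanding and the modules $V_n$ have a bounded number of generators.*

**0.4.3. Corollary.** *Fix a finite group $L$.*

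(i) *The wreath products $L^{\mathbf P}\rtimes SL(2,\mathbf F_q)$, for odd primes $q$, form an expanding family.*

(ii) *Let $G_n$ be an expanding family and $\Omega_n$ a transitive $G_n$–set. Assume that each $|G_n|$ is prime to $|L|$, or that $L$ and all $G_n$ are $p$–groups. Then the family $L^{\Omega_n}\rtimes G_n$ is expanding.*

## §1. Arcs in doubly transitive groups

**1.1. Sums over an arc.** Let $G$ act doubly transitively on a set $\Omega$ of $n$ points. Let $(x_0,\dots,x_{m-1})$ be a cycle of an element $\tau\in G$, so that $\tau x_j=x_{j+1}$ with indices modulo $m$. Fix $1\le h<m$ and put $h_0=\min(h,m-h)$.

**1.1.1. Proposition.** *Let $A$ be an abelian group and $\xi:\Omega\to A$ a non–constant function. For every $b\in A$,*
$$
\Pr_g\Bigl[\ \sum_{j=0}^{h-1}\xi(gx_j)\ne b\ \Bigr]\ \ge\ \min\Bigl(\frac1{16},\ \frac{h_0}{2n}\Bigr).
$$

The proof uses pairwise independence to isolate one point, as in [VV] and [NN]. The closest argument is Thorup's [Th], for sampling by an interval of random length. Here the length is fixed, and the different scales are reached by comparing two translates of the same arc.

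**Proof.** Put $Y_j=\xi(gx_j)$ and $S_l=Y_l+\dots+Y_{l+h-1}$. Replacing $g$ by $g\tau^l$ shows that $S_l$ and $S_0$ have the same distribution. Hence
$$
\Pr[S_l\ne S_0]\le2\Pr[S_0\ne b].\tag{1.1}
$$
For $1\le l\le h_0$ we have
$$
S_l-S_0=(Y_h+\dots+Y_{h+l-1})-(Y_0+\dots+Y_{l-1}),\tag{1.2}
$$
and the $2l$ points $x_j$ occurring here are distinct. By double transitivity, the images under $g$ of any two of them form a uniformly distributed pair of distinct points.

Let $a$ be a most frequent value of $\xi$. Let $\rho\ge1/n$ be the proportion of points at which $\xi\ne a$.

If $\rho\ge1/8$, take $l=1$. No value is taken more than $(1-\rho)n$ times, so $\Pr[Y_h=Y_0]\le1-\rho$. Therefore $\Pr[S_1\ne S_0]\ge1/8$.

If $\rho<1/8$, take $l=\min(\lfloor1/(4\rho)\rfloor,h_0)$. Each of the $2l$ events $Y_j\ne a$ has probability $\rho$, and any two of them occur together with probability at most $\rho^2$. So the probability that exactly one occurs is at least
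$$
2l\rho\,(1-2l\rho)\ \ge\ l\rho\ \ge\ \min(1/8,\ h_0/n).
$$
When exactly one occurs, (1.2) is nonzero.

In both cases (1.1) gives the assertion. $\square$

**1.2. The orbit of a half–interval.** Return to the notation of 0.2. Take $\tau=T$ and $x_j=j$, so that $m=q$ and $n=q+1$. A linear form on $V$ is a function $\xi:\mathbf P\to\mathbf F_2$, and its value at $gu_h$ is $\sum_{j<h}\xi(gx_j)$.

If $h$ is odd, the constant form $\xi=1$ takes the value $1$ on the whole orbit. Proposition 1.1.1 applies to all other nonzero forms. Thus for odd $h$,
$$
\delta(u_h)\ge\min\Bigl(\frac1{16},\ \frac{\min(h,q-h)}{2(q+1)}\Bigr).\tag{1.3}
$$
For $h=(q\pm1)/2$ the second term is at least $1/8$. This proves the first inequality of (0.2).

## §2. Graph codes with coefficients in a module

**2.1. Local codes.** Call a matrix with $D$ columns *good* if every nonzero vector in its kernel has more than $D/50$ nonzero coordinates.

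Multiplying columns by nonzero scalars preserves this property. So does a finite extension of the ground field: the components of a kernel vector with respect to a basis of the extension are again kernel vectors, and their supports lie in the original support.

The following lemma is the usual Gilbert–Varshamov argument.

**2.1.1. Lemma.** *Let $D$ be a positive multiple of $4$. There is a good $(D/4)\times D$ matrix over $\mathbf F_p$. If $D\ge16$, there are two such matrices $H=(h_{ji})$ and $H'=(h'_{ji})$ whose $D/2$ rows together are linearly independent.*

**Proof.** The binary entropy of $1/50$ is less than $0.142$. So the number of vectors of weight at most $D/50$ does not exceed $2^{0.142D}p^{D/50}\le p^{0.162D}$.

A random matrix annihilates a given nonzero vector with probability $p^{-D/4}$. It therefore fails to be good with probability at most $2^{-D/12}<1$. The rows of two independent random matrices are dependent with probability at most $p^{-D/2}$. For $D\ge16$ we have $2\cdot2^{-D/12}+2^{-D/2}<1$. $\square$

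For $p\le D$, the pair $H,H'$ can be found by a search whose length depends only on $D$. For $p>D$, one can take the Vandermonde matrices $h_{ji}=i^{\,j-1}$ and $h'_{ji}=i^{\,D/4+j-1}$.

**2.2. The equations.** Fix an admissible list $t_1,\dots,t_D$, a finite field $F$, and good $(D/4)\times D$ matrices $H,H'$ over $F$. For a finite $F[G]$–module $W$, define an $F$–linear map
$$
\partial_W:W^D\to W^{D/2},\qquad
\partial_W(z)=\Bigl(\ \sum_i h_{ji}\,z_i,\ \ \sum_i h'_{ji}\,t_iz_i\ \Bigr)_{1\le j\le D/4}.
$$
Put $Z(W)=\operatorname{Ker}\partial_W$. The maps $\partial_W$ commute with module homomorphisms, and counting equations gives
$$
\dim Z(W)\ge\frac D2\,\dim W.\tag{2.1}
$$
We write $\langle z\rangle$ for the submodule generated by the coordinates of $z\in W^D$.

The matrix coefficients of an element of $Z(W)$ are words of a Tanner code [Ta] on a bipartite Cayley graph of $G$. The next lemma is the distance bound of Sipser and Spielman [SS] in this notation. Graph codes with group symmetry are studied in [KW], and their description by local systems is given in [Me].

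**2.2.1. Lemma.** *Let $z\in Z(W)$, and let $\xi$ be a linear form on $W$ which is nonzero on $\langle z\rangle$. Then*
$$
\Pr_{g,i}\,[\,\xi(gz_i)\ne0\,]\ge1/5000.
$$

**Proof.** Put $c(g,i)=\xi(gz_i)$, and let $w>0$ be the probability in question. For $x,y\in G$, the equation $\partial_Wz=0$ gives
$$
\bigl(c(x,i)\bigr)_i\in\operatorname{Ker}H,\qquad \bigl(c(yt_i,i)\bigr)_i\in\operatorname{Ker}H'.
$$
Let $X$ be the set of $x$ for which the first vector is nonzero, and $Y$ the set of $y$ for which the second is nonzero. Let $\alpha,\beta>0$ be their densities in $G$. As the matrices are good,
$$
w\ge\frac{\max(\alpha,\beta)}{50}\ge\frac{\sqrt{\alpha\beta}}{50}.
$$
On the other hand, $c(g,i)\ne0$ implies $g\in X$ and $gt_i^{-1}\in Y$. Split the indicator functions of $X$ and $Y$ into constants and functions of mean zero. Admissibility then gives
$$
w\le\mathbf E_{g,i}\,1_X(g)\,1_Y(gt_i^{-1})\le\alpha\beta+\frac{\sqrt{\alpha\beta}}{100}.
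$$
The two inequalities imply $\sqrt{\alpha\beta}\ge1/100$, and hence $w\ge1/5000$. $\square$

It therefore suffices to find one solution $z$ with $\langle z\rangle=W$.

**2.3. Generating solutions.** We increase $\dim\langle z\rangle$ step by step. A greedy procedure of this kind is used in [CIK] to find generators of cyclic modules.

**2.3.1. Lemma.** *If $W$ is semisimple and generated by $d<D/2$ elements, then $\langle z\rangle=W$ for some $z\in Z(W)$.*

**Proof.** Let $z\in Z(W)$, and suppose that $M=\langle z\rangle\ne W$. Choose a submodule $M'$ with $W=M\oplus M'$. The module $M\cong W/M'$ has $d$ generators, so by (2.1),
$$
\dim\operatorname{Hom}_{F[G]}(M,M')\le d\,\dim M'<\dim Z(M').
$$
Hence there is $z'\in Z(M')$ which is not of the form $\theta(z)$ with $\theta\in\operatorname{Hom}_{F[G]}(M,M')$.

We have $z+z'\in Z(W)$, and $\langle z+z'\rangle$ projects onto $M$. If this projection were injective, $\langle z+z'\rangle$ would be the graph of a homomorphism $\theta$ with $\theta(z)=z'$. This is excluded, so
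$$
\dim\langle z+z'\rangle>\dim\langle z\rangle .
$$
Starting from $z=0$, we reach $W$ in at most $\dim W$ steps. $\square$

**2.3.2. Lemma.** *Let $W$ be any module generated by $d<D/2$ elements, and let $R$ be its radical. If $\partial_R$ is surjective, then $\langle z\rangle=W$ for some $z\in Z(W)$.*

**Proof.** Apply Lemma 2.3.1 to the semisimple module $W/R$, and lift the resulting solution to $z'\in W^D$. Then $\partial_Wz'\in R^{D/2}$, so $\partial_Wz'=\partial_Rz''$ for some $z''\in R^D$. The element $z=z'-z''$ lies in $Z(W)$ and satisfies $\langle z\rangle+R=W$. By Nakayama's lemma, $\langle z\rangle=W$. $\square$

**2.4. Proof of Theorem 0.3.1.** Take $F=\mathbf F_p$ and the pair $H,H'$ of Lemma 2.1.1. In case (a), the list $v$ is provided by Lemmas 2.3.1 and 2.2.1.

In case (b), the only simple module is the trivial one. On it, $\partial$ is the matrix formed by the rows of $H$ and $H'$, and so is surjective. If $\partial$ is surjective for a submodule and for the corresponding quotient, it is surjective for the whole module. By induction on length, it is surjective for all finite modules. Now apply Lemmas 2.3.2 and 2.2.1.

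It remains to check the algorithmic statement. An admissible list generates $G$, so submodules and homomorphisms can be recognized using the $t_i$ alone. One step in the proof of Lemma 2.3.1 consists of three tasks:

(i) compute $M$ by closing the span of the $z_i$ under the $t_i$;

(ii) find a projection of $W$ onto $M$ commuting with the $t_i$, and take its kernel as $M'$;

(iii) compute $Z(M')$ and its subspace $\{\theta(z)\}$, and choose a basis vector of the former outside the latter.

Each is a problem of linear algebra of polynomial size. In case (b), the radical is $\sum_i(t_i-1)V$, and finding $z''$ means solving one more linear system. $\square$

**2.5. Proof of Theorem 0.3.2.** We make $\partial$ surjective by introducing a parameter. Start with $H,H'$ from Lemma 2.1.1, and choose a nonzero maximal minor of the matrix formed by their rows. Its Laplace expansion shows that there are disjoint sets $I,I'$ of $D/4$ columns such that $H$ is invertible on $I$ and $H'$ is invertible on $I'$.

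Let $F=\mathbf F_{p^e}$ and $W=V\otimes F$. For $x\in F$, let $H'_x$ be obtained from $H'$ by multiplying the columns in $I$ by $x$. Form $\partial_W$ with the pair $H,H'_x$, and restrict it to the coordinates in $I\cup I'$. This gives a map
$$
B_x:W^{I\cup I'}\to W^{D/2}
$$
between spaces of equal dimension.

The map $B_0$ is injective. Indeed, the second group of equations forces $t_iz_i=0$ for $i\in I'$, and the first then forces $z_i=0$ for $i\in I$. So $\det B_x$ is a nonzero polynomial in $x$, of degree at most $(D/4)\dim V<|F|-1$. Fix $x\ne0$ which is not a root.

The matrix $H'_x$ is good. If $R$ is the radical of $W$, then $B_x$ maps $R^{I\cup I'}$ injectively into $R^{D/2}$, hence onto it. Lemma 2.3.2 therefore gives $z\in Z(W)$ with $\langle z\rangle=W$.

To return to $V$, embed $F$ linearly over $\mathbf F_p$ in the kernel of a good $e\times4e$ matrix. We obtain linear forms $\ell_1,\dots,\ell_{4e}:F\to\mathbf F_p$, more than $1/50$ of which are nonzero at any given nonzero element. Put
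$$
v_{ij}=(1\otimes\ell_j)(z_i)\in V.
$$
If $\xi\in V^*$ is nonzero and $\xi_F$ is its $F$–linear extension, then $\xi(gv_{ij})=\ell_j(\xi_F(gz_i))$. By Lemma 2.2.1, this is nonzero with probability at least $\frac1{50}\cdot\frac1{5000}$. $\square$

## §3. From orbits to Cayley graphs

**3.1. The gap of an extension.** For semidirect products, an estimate of the following kind is obtained in [ALW] from the zig–zag product [RVW]. We give a direct proof which also covers non–split extensions. It uses spectral measures in the way familiar from relative property (T); see [Bu] and [Sh].

**3.1.1. Proposition.** *Let $V\ne0$ be an abelian normal subgroup of a finite group $E$, and let $G=E/V$. Let $S$ be a list in $G$ of length $k$ and gap at least $\varepsilon>0$, and $\tilde S$ any lift of it to $E$. Let $v$ be a list in $V$ of length $N$ with $\gamma(v)\ge\gamma>0$. Then the concatenated list satisfies*
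$$
\operatorname{gap}\bigl(E,(\tilde S,v)\bigr)\ \ge\ \frac{\min(k,N)}{k+N}\cdot\frac{\varepsilon\gamma}6 .
$$

**Proof.** Let $f$ be a unit vector in a nontrivial irreducible representation of $E$. Put $a=\mathcal E_{\tilde S}(f)$ and $b=\mathcal E_v(f)$. It suffices to prove $a+b\ge\varepsilon\gamma/6$.

If $V$ acts trivially, then $a\ge\varepsilon$ and we are done. Otherwise $V$ has no nonzero fixed vectors, because it is normal. Decompose $f=\sum_{\chi\ne1}f_\chi$ under $V$, and put $\varphi(\chi)=\|f_\chi\|$. This is a unit vector in the permutation representation of $G$ on the nontrivial characters.

The lift $\tilde s$ maps the $\chi$–eigenspace to the $s\chi$–eigenspace, so $\|s\varphi-\varphi\|\le\|\tilde sf-f\|$. Write $\varphi=\bar\varphi+\psi$, where $\bar\varphi$ is the $G$–invariant part. By (0.1),
$$
\|\psi\|^2\le a/\varepsilon .
$$
Put $w(\chi)=\mathbf E_i\,(1-\operatorname{Re}\chi(v_i))\in[0,2]$, so that $b=\sum_\chi w\varphi^2$. The average of $w$ over each orbit of nontrivial characters is at least $\gamma$. Therefore
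$$
\gamma\,\|\bar\varphi\|^2\le\sum_\chi w\bar\varphi^{\,2}\le2\sum_\chi w\varphi^2+2\sum_\chi w\psi^2\le2b+4a/\varepsilon .
$$
Since $\|\bar\varphi\|^2+\|\psi\|^2=1$ and $\varepsilon,\gamma\le2$, we conclude that
$$
\varepsilon\gamma\le2\varepsilon b+4a+\gamma a\le6(a+b).\qquad\square
$$

**3.2. End of the proof of Theorem 0.2.1.** Apply Proposition 3.1.1 with $k=2$ and $N=1$. The gap is at least $\varepsilon_0\,\gamma(u_h)/18$.

By (1.3), $\gamma(u_h)\ge1/8$ for the half–interval, which gives (0.2). For odd $h<q/2$, the same formula gives $\gamma(u_h)\ge h/(4(q+1))$, and hence the lower bound in (0.3).

For the upper bound, let $G$ act on $\ell^2(\mathbf P)$ by permutations, and let $u\in V$ act by multiplication by $(-1)^u$. This representation of $V\rtimes G$ has no nonzero invariant vectors. The constant unit vector $f$ is fixed by $T$ and $U$, and $\|u_hf-f\|^2=4h/(q+1)$. Now use (0.1). $\square$

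**3.3. Proof of Theorem 0.4.1 and Corollary 0.4.2.** Choose an admissible list with $2d<D\le2d+D_0$ and $D\ge D_0$, as in 0.3. Take $v_1,\dots,v_D$ from Theorem 0.3.1.

Put $m=\lceil8\log p\rceil$. There are $a_1,\dots,a_m\in\mathbf F_p$ such that
$$
\mathbf E_j\cos(2\pi a_jx/p)\le1/2\qquad\text{for all }x\in\mathbf F_p^{\times}.
$$
Indeed, by Hoeffding's inequality a random choice fails for a given $x$ with probability at most $e^{-m/8}\le1/p$. The list $(a_jv_i)$ then has length $N=mD\ge k$ and $\gamma\ge10^{-4}$.

Repeat the given list in $G$ until its length lies between $N/2$ and $N$. Proposition 3.1.1 now gives a list in $E$ of length at most $2N$ and gap at least $10^{-4}\varepsilon/18$. This proves the theorem, and with it the sufficiency in the corollary.

Conversely, the gap does not decrease on passing to a quotient group. Also, if elements $(v_i,g_i)$ generate $V\rtimes G$, then the $v_i$ generate $V$ as a module. This gives the necessity. $\square$

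**3.4. Proof of Corollary 0.4.3.** Write $G,\Omega$ for a member of either family. Constants below may depend on $L$ and on the family, but not on its member. We may assume $L\ne1$.

Suppose first that $L=\mathbf Z/r$. In case (i), take the indicator functions of the half–interval and of one point. A character of $L^\Omega$ is given by a function $\xi:\Omega\to\mathbf Z/r$. If $\xi$ is non–constant, then by Proposition 1.1.1 the character is nontrivial on at least $1/16$ of the first orbit. If $\xi$ is a nonzero constant, the character is nontrivial on all of the second orbit. Hence $\gamma\ge1/(4r^2)$.

In case (ii), the module $L^\Omega$ has a filtration $0=V_0\subset\dots\subset V_l=L^\Omega$, where $l\le\log_2r$ and each quotient is a cyclic module $\mathbf F_p^{\,\Omega}$ with $p\mid r$. Apply Theorem 0.3.1 to each quotient $V_j/V_{j-1}$, with the same $D$. Lift the resulting list to $V_j$, and concatenate the lifts. A nontrivial character induces a nontrivial character of $V_j/V_{j-1}$ for the least $j$ such that it is nontrivial on $V_j$. Hence $\gamma\ge8/(5000\,r^2l)$.

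In both cases Proposition 3.1.1 proves the assertion for cyclic $L$.

For general $L$ we use bounded generation, as in [Sh]. By the cyclic case, for each $x\in L\setminus\{1\}$ the subgroup $E_x=\langle x\rangle^\Omega\rtimes G$ has a list $\Sigma_x$ of bounded length and gap at least some $c>0$. Let $\Sigma$ be the concatenation of these lists.

Every element of $E=L^\Omega\rtimes G$ is a product of at most $|L|$ elements of the subgroups $E_x$. To see this, split a function $\Omega\to L$ according to its level sets.

Let $f$ be a unit vector in a nontrivial irreducible representation of $E$, and put $\eta=\max_{\sigma\in\Sigma}\|\sigma f-f\|$. By (0.1), $f$ lies within $\eta/\sqrt{2c}$ of an $E_x$–invariant vector. So every element of $E_x$ moves $f$ by at most $\eta\sqrt{2/c}$, and every element of $E$ moves it by at most $|L|\,\eta\sqrt{2/c}$. The average of the orbit $Ef$ is zero, so the last quantity is at least $1$. Therefore
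$$
\mathcal E_\Sigma(f)\ge\frac{\eta^2}{2|\Sigma|}\ge\frac{c}{4\,|L|^2\,|\Sigma|}.\qquad\square
$$

**3.5. Further remarks.** Two questions are not settled here.

First, we do not know whether the factor $e$ in Theorem 0.3.2 can be removed, that is, whether Corollary 0.4.2 holds for all modules. By Lemma 2.3.2, it would suffice to choose an admissible list of bounded length, together with good matrices, for which $\partial$ is surjective on every simple module.

Second, the random construction of [ALW] works for an irreducible module of any finite group, while Theorem 0.3.1 uses the expansion of the group. Proposition 1.1.1 needs no expansion, but it is confined to doubly transitive permutation modules.
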